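\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools,tikz-cd}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
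\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{A Rank Bound for Endomorphisms of \\ Projective Bundles on Elliptic Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Nasserden and Zotine: if a semistable bundle of degree zero on an elliptic curve is not a direct sum of line bundles, then every surjective endomorphism of its projectivization has degree one on the fibres. We show that this degree is less than the rank of the bundle, and then apply the bound to all iterates. Iteration also gives a short proof of their theorem on split bundles, with no hypothesis on the Mori cone.
\end{abstract}

\section{Introduction}

Let $C$ be an elliptic curve over an algebraically closed field of characteristic $0$, and let $\E$ be a vector bundle on $C$ of rank at least two. A surjective endomorphism of $\PP(\E)$ carries fibres to fibres, and does so by homogeneous polynomials of a fixed degree, its \textit{degree on the fibres}. Nasserden and Zotine showed in \cite{NZ} that a non-split extension inside $\E$ can force this degree to be one. The aim of this paper is to give a simple proof of their result.

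\begin{theorem}[{\cite[Theorems~1.1 and~4.5]{NZ}}]\label{intro:main1}
Suppose that $\E$ is semistable of degree zero and is not a direct sum of line bundles. Then every surjective endomorphism of $\PP(\E)$ has degree one on the fibres.
\end{theorem}

On an elliptic curve, being semistable of degree zero means that every indecomposable summand has degree zero. Thus Theorem~\ref{intro:main1} is exactly \cite[Theorem~4.5]{NZ}, the precise form of \cite[Theorem~1.1]{NZ}. The introduction of \cite{NZ} leaves semistability implicit, but Example~\ref{ex:unstable} shows that the statement is false if one assumes only $\deg \E=0$. The case of rank two was treated earlier in \cite{MSS}.

For direct sums of line bundles, the degree on the fibres is instead controlled by the map on the base. Recall that a surjective endomorphism $g$ of a smooth projective variety $X$, with ample divisor $H$, has \textit{dynamical degree}
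\[
\lambda_1(g)\coloneqq\lim_{m\to\infty}\bigl((g^m)^*H\cdot H^{\dim X-1}\bigr)^{1/m}.
\]

\begin{theorem}\label{intro:main2}
Let $\E=\L_0\oplus\dots\oplus\L_r$ be a sum of numerically trivial line bundles on a smooth projective variety $X$ over $\Qbar$, and assume that $\L_1\otimes\L_0^{-1}$ is not torsion. If a surjective endomorphism $f$ of $\PP(\E)$ lies over an endomorphism $g$ of $X$ and has degree $d$ on the fibres, then $d\leq d^2\leq\lambda_1(g)=\lambda_1(f)$.
\end{theorem}

When the Mori cone of $X$ is finitely generated, this is \cite[Theorem~1.2]{NZ}, with the torsion hypothesis read after the normalization $\L_0=\O_X$ made in its proof. The bound on $d^2$ also appears in that proof.

The closest precedent for our argument is due to Amerik \cite[Lemma~1.2]{Amerik}. She showed that a morphism $\PP^r\to\PP^r$ given by forms of degree greater than $r+1$ is not stabilized by any non-trivial unipotent element of $\operatorname{PGL}_{r+1}\times\operatorname{PGL}_{r+1}$. Amerik and Kuznetsova \cite{AK} apply this lemma to a high iterate of an endomorphism, in order to split bundles on certain simply connected varieties. We do not use their results, but we take from them the idea of iterating until the degree exceeds the rank.

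\subsection{Relation to the Kawaguchi--Silverman conjecture}

For an endomorphism $f$ defined over $\Qbar$, Kawaguchi and Silverman \cite{KS} predict that heights along a Zariski dense orbit grow at the exponential rate $\lambda_1(f)$. If $f$ lies over $g$ and $\lambda_1(f)=\lambda_1(g)$, then the conjecture passes from $g$ to $f$; see \cite{LS}. Both theorems above supply this equality. Together with the reduction in \cite{LS} and a separate argument for sums of torsion line bundles, this is how the conjecture is proved for projective bundles on curves in \cite{NZ}. We do not repeat that deduction. Meng, Wang and Yang \cite{MWY} have since proved the conjecture for projective bundles on abelian varieties by studying the ramification divisor. Their structure theorem in that setting assumes a dense orbit and $\lambda_1(f)>\lambda_1(g)$, whereas Theorem~\ref{intro:main1} concerns all surjective endomorphisms.

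\subsection*{Proof Strategy}

After a twist, the bundle $\E$ of Theorem~\ref{intro:main1} surjects onto the non-split extension $\F$ of $\O_C$ by $\O_C$. We restrict an endomorphism of degree $d$ on the fibres to the ruled surface $\PP(\F)\subset\PP(\E)$, which need not be invariant. This gives a map $\W\to\Sym^d\F$, where $\W$ is semistable of degree zero and has the same rank as $\E$. The bundle $\Sym^d\F$ is built from $d+1$ copies of $\O_C$. A morphism has no base points, so $\W$ reaches the top copy. Since $\F$ does not split, reaching one copy forces $\W$ to reach the next. Hence $d<\rank\E$. The same bound holds for every iterate, so $d=1$.

As in \cite{NZ}, the obstruction is ultimately a common zero of the forms defining the map. There it is located using explicit transition matrices and nested inductions on coefficients of forms in many variables. Here a single induction suffices, and it involves two coefficients of a binary form. We do not need to decompose tensor or symmetric powers of Atiyah bundles, or to identify their pullbacks. Apart from basic facts about projective bundles, the only input to Theorem~\ref{intro:main1} is Atiyah's description of the indecomposable bundles of degree zero.

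\section{Preliminaries}\label{sec:prelim}

Let $\E$ be a vector bundle of rank $r+1\geq2$ on a smooth projective variety $X$, and let $\pi\colon\PP(\E)\to X$ be its bundle of rank one quotients. We consider commutative squares
\begin{equation}\label{eq:dagger}
\begin{tikzcd}
\PP(\E)\arrow[r,"f"]\arrow[d,"\pi"'] & \PP(\E)\arrow[d,"\pi"]\\
X\arrow[r,"g"] & X
\end{tikzcd}
\tag{$\dagger$}
\end{equation}
of surjective morphisms. If $X$ is an elliptic curve, then every surjective $f$ fits into such a square, because all maps from $\PP^r$ to $X$ are constant.

The Picard group of $\PP(\E)$ is generated by $\O(1)$ and $\pi^*\Pic(X)$, so we may write
\[
f^*\O(1)\cong\O(d)\otimes\pi^*\B .
\]
The integer $d$ is the degree on the fibres. It is positive, since otherwise $f$ would contract every fibre. The iterate $f^k$ lies over $g^k$ and has degree $d^k$ on the fibres.

The following standard lemma records that $f$ is given by forms of degree $d$ with no common zero; compare \cite[Section~3]{AK} and \cite[Section~2]{NZ}.

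\begin{lemma}\label{lemma:forms}
Suppose that $\det\E$ is numerically trivial in \eqref{eq:dagger}. Then $\B$ is numerically trivial, and there is a map
\[
\theta\colon g^*\E\otimes\B^{-1}\longrightarrow\Sym^d\E
\]
such that $\Sym^d(p)\circ\theta$ is surjective for every line bundle quotient $p\colon\E\twoheadrightarrow\L$.
\end{lemma}

\begin{proof}
Set $\xi=c_1(\O(1))$. For every irreducible curve $\Gamma\subset X$, the variety $Z_\Gamma=\pi^{-1}(\Gamma)$ has dimension $r+1$ and satisfies $\xi^{r+1}\cdot Z_\Gamma=\det\E\cdot\Gamma=0$. The cycle $f_*Z_\Gamma$ is either zero or a multiple of $Z_{g(\Gamma)}$. The projection formula therefore gives
\[
0=\xi^{r+1}\cdot f_*Z_\Gamma=(d\xi+\pi^*\B)^{r+1}\cdot Z_\Gamma=(r+1)\,d^{\,r}\,(\B\cdot\Gamma),
\]
so $\B$ is numerically trivial.

Pulling back $\pi^*\E\twoheadrightarrow\O(1)$ by $f$ gives a surjection $\pi^*(g^*\E\otimes\B^{-1})\twoheadrightarrow\O(d)$. Let $\theta$ be the adjoint map to $\pi_*\O(d)=\Sym^d\E$. The quotient $p$ defines a section of $\pi$, and $\Sym^d(p)\circ\theta$ is the pullback of this surjection along that section.
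\end{proof}

\section{Degree Zero Bundles on Elliptic Curves}\label{sec:bundles}

A bundle of degree zero on $C$, possibly the zero bundle, is \textit{semistable} if none of its subsheaves has positive degree. We use the following part of Atiyah's classification.

\begin{theorem}[{\cite[Theorem~5]{Atiyah}}]\label{thm:atiyah}
There are indecomposable bundles $\F_1=\O_C,\F_2,\F_3,\dots$ on $C$ with exact sequences $0\to\O_C\to\F_m\to\F_{m-1}\to0$, such that every indecomposable bundle of rank $m$ and degree zero is isomorphic to $\F_m\otimes\L$ for some $\L\in\Pic^0(C)$.
\end{theorem}

\begin{corollary}\label{cor:atiyah}
Let $\E$ be a semistable bundle of degree zero on $C$.
\begin{enumerate}
\item[(a)] For any $g\colon C\to C$ and $\B\in\Pic^0(C)$, the bundle $g^*\E\otimes\B^{-1}$ is semistable of degree zero.
\item[(b)] If $\E$ is not a direct sum of line bundles, then $\E\otimes\L^{-1}$ surjects onto $\F_2$ for some $\L\in\Pic^0(C)$.
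\end{enumerate}
\end{corollary}

\begin{proof}
The indecomposable summands of $\E$ have non-positive degrees adding up to zero, so each has the form $\F_m\otimes\L$. Hence $\E$ is an iterated extension of line bundles of degree zero, and so is $g^*\E\otimes\B^{-1}$. Any subsheaf is then an iterated extension of subsheaves of such line bundles, which proves (a). In (b), some summand has $m\geq2$, and $\F_m$ surjects onto $\F_2$.
\end{proof}

From now on we write $\F=\F_2$. As $\F$ is indecomposable, the sequence
\begin{equation}\label{eq:F}
0\longrightarrow\O_C\xrightarrow{\ x\ }\F\xrightarrow{\ q\ }\O_C\longrightarrow0
\end{equation}
does not split. Locally $\F$ has a basis $x,y$ with $q(y)=1$, and sections of $\Sym^n\F$ are binary forms of degree $n$ in $x$ and $y$. The coefficient of $y^n$ is given by the map
\[
q_n\coloneqq\Sym^n(q)\colon\Sym^n\F\longrightarrow\O_C,
\]
whose kernel is $x\cdot\Sym^{n-1}\F$. Any other choice of $y$ has the form $y+cx$ for a local function $c$, and this change does not affect the operator $\partial/\partial y$. So $\partial/\partial y$ defines global $\O_C$-linear maps $\partial\colon\Sym^n\F\to\Sym^{n-1}\F$.

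\section{The Non-Split Case}\label{sec:nonsplit}

\begin{proposition}\label{prop:rank}
Let $\W$ be a semistable bundle of degree zero on $C$, and let $n\geq0$. If there is a map $\varphi\colon\W\to\Sym^n\F$ with $q_n\circ\varphi\neq0$, then $\rank\W>n$.
\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=0$ being clear. Let $n\geq1$, and set $a=q_n\circ\varphi$ and $\W'=\ker a$. The image of $a$ is $\O_C(-D)$ for some divisor $D\geq0$. Then $\deg\W'=\deg D$, so semistability forces $D=0$. Thus $a$ identifies $\W/\W'$ with $\O_C$, and $\W'$ is semistable of degree zero and of rank $\rank\W-1$. On $\W'$ we have $\varphi=x\varphi'$ for a map $\varphi'\colon\W'\to\Sym^{n-1}\F$. By induction, it suffices to show that $q_{n-1}\circ\varphi'\neq0$.

Consider the global map $\psi=\frac1{n!}\,\partial^{\,n-1}\circ\varphi\colon\W\to\F$. In a local basis,
\[
\varphi(w)=a(w)\,y^n+b(w)\,xy^{n-1}+\cdots
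\qquad\text{gives}\qquad
\psi(w)=a(w)\,y+\tfrac1n\,b(w)\,x .
\]
On $\W'$ we have $a=0$ and $b=q_{n-1}\circ\varphi'$. If $q_{n-1}\circ\varphi'$ were zero, then $\psi$ would vanish on $\W'$ and descend to a map $\O_C=\W/\W'\to\F$. Since $q\circ\psi=a$, this map would split \eqref{eq:F}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:main1}]
Twisting $\E$ by a line bundle does not change $\PP(\E)$, so by Corollary~\ref{cor:atiyah}(b) we may assume that there is a surjection $u\colon\E\twoheadrightarrow\F$. Let $f$ be a surjective endomorphism of degree $d$ on the fibres, and take $g$, $\B$ and $\theta$ as in Section~\ref{sec:prelim}. By Lemma~\ref{lemma:forms} and Corollary~\ref{cor:atiyah}(a), the bundle $\W=g^*\E\otimes\B^{-1}$ is semistable of degree zero. Define $\varphi$ to be the composition
\[
\W\xrightarrow{\ \theta\ }\Sym^d\E\xrightarrow{\ \Sym^d(u)\ }\Sym^d\F .
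\]
The map $q_d\circ\varphi=\Sym^d(q\circ u)\circ\theta$ is surjective by Lemma~\ref{lemma:forms}, so Proposition~\ref{prop:rank} gives
\[
d<\rank\W=\rank\E .
\]
This holds for every surjective endomorphism of $\PP(\E)$. Applying it to $f^k$ yields $d^k<\rank\E$ for all $k\geq1$. Therefore $d=1$.
\end{proof}

\begin{remark}
Proposition~\ref{prop:rank} is a close relative of Atiyah's isomorphism $\Sym^n\F_2\cong\F_{n+1}$ \cite[Theorem~9]{Atiyah}. It is the bundle analogue of the fact that $y^n$ generates all binary forms of degree $n$ under the $\GG_a$-action $y\mapsto y+cx$. The relevance of $\GG_a$ is pointed out in \cite[Remark~4.6]{NZ}, which sketches an interpretation of the argument given there in terms of the representations $\Sym^d\Sym^r$. The proof above needs neither these representations nor a passage from maps of bundles to equivariant maps with constant coefficients.
\end{remark}

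\section{The Split Case}\label{sec:split}

We now apply Lemma~\ref{lemma:forms} to the projections $\E\to\L_j$. The resulting relations in $\Pic(X)$, the pigeonhole argument and the appeal to Hodge theory all come from \cite[Section~5]{NZ}. The simplification is to write the relations for every iterate and subtract two of them, so that $\B$ cancels.

\begin{proof}[Proof of Theorem~\ref{intro:main2}]
For $k\geq1$, Lemma~\ref{lemma:forms} applied to $f^k$ gives a numerically trivial line bundle $\B_k$ and, for each $j$, a surjection
\[
\bigoplus_{i=0}^r(g^k)^*\L_i\otimes\B_k^{-1}\twoheadrightarrow\L_j^{\otimes d^k}.
\]
A nonzero map between numerically trivial line bundles is an isomorphism. Writing $\Pic(X)$ additively, we get $(g^k)^*\L_i-\B_k=d^k\L_j$ for some $i$ depending on $j$ and $k$. Set $\N=\L_1-\L_0$. Subtracting the relation for $j=0$ from the one for $j=1$ gives
\[
(g^k)^*\M_k=d^k\N,
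\]
where $\M_k$ is one of the finitely many differences $\L_i-\L_{i'}$. Choose $k,\ell\geq1$ with $\M_k=\M_{k+\ell}$. Then $(g^\ell)^*(d^k\N)=d^\ell(d^k\N)$.

Every numerically trivial line bundle has a positive multiple in $\Pic^0(X)$; see \cite[Section~1.4]{Lazarsfeld}. Since $\N$ is not torsion, the endomorphism $(g^\ell)^*-d^\ell$ of the abelian variety $\Pic^0(X)$ has infinite kernel. Its differential is then not injective, so $d^\ell$ is an eigenvalue of $(g^\ell)^*$ on $H^1(X,\O_X)$. After extending scalars to $\CC$, Hodge symmetry provides a nonzero holomorphic $1$-form $\alpha$ with $(g^\ell)^*\alpha=d^\ell\alpha$. Choose a K\"ahler form $\omega$ representing an ample divisor $H$, and $\varepsilon>0$ with $\omega\geq\varepsilon\sqrt{-1}\,\alpha\wedge\overline\alpha$. With $n=\dim X$, we have for every $m\geq1$
\[
(g^{\ell m})^*H\cdot H^{n-1}=\int_X(g^{\ell m})^*\omega\wedge\omega^{n-1}
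\geq\varepsilon\,d^{2\ell m}\int_X\sqrt{-1}\,\alpha\wedge\overline\alpha\wedge\omega^{n-1}.
\]
The last integral is positive, so $\lambda_1(g)\geq d^2\geq d$.

Finally, the dynamical degree of a surjective endomorphism is the spectral radius of its action on the space $N^1_\RR$ of numerical divisor classes; see \cite{KS} or \cite[Section~2.3]{MWY}. The map $f^*$ acts as $g^*$ on the hyperplane $\pi^*N^1(X)_\RR\subset N^1(\PP(\E))_\RR$, and as multiplication by $d$ on the quotient. Hence $\lambda_1(f)=\max\{\lambda_1(g),d\}=\lambda_1(g)$.
\end{proof}

\section{Examples}\label{sec:examples}

We finish by testing the hypotheses. In Theorem~\ref{intro:main2} the torsion condition must be placed on $\L_1\otimes\L_0^{-1}$, because $\PP(\L\oplus\L)=X\times\PP^1$ for every $\L$. In Theorem~\ref{intro:main1}, characteristic zero is used only to divide by $n!$ in Proposition~\ref{prop:rank}, and \cite[Section~6]{NZ} gives a counterexample in characteristic $5$. Semistability is also necessary.

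\begin{example}\label{ex:unstable}
Let $h\colon C'\to C$ be an isogeny of degree two, with covering involution $\tau$, and let $O'$ and $O$ be the origins of $C'$ and $C$. Set
\[
\A=\O_{C'}(O'),\qquad \V=h_*\A,\qquad \M=\O_C(-O),\qquad \E=\V\oplus\M .
\]
We have $\deg\V=\chi(\V)=\chi(\A)=1$, so $\deg\E=0$. The pullback $h^*\E=\A\oplus\tau^*\A\oplus h^*\M$ has a line bundle summand of odd degree, while every line bundle pulled back from $C$ has even degree. By the Krull--Schmidt theorem, $\E$ is not a direct sum of line bundles.

Both $\A$ and $\M$ are symmetric, so $[3]^*\A\cong\A^{\otimes9}$ and $[3]^*\M\cong\M^{\otimes9}$. Since $[3]$ is bijective on $\ker h$, the square $h\circ[3]=[3]\circ h$ is Cartesian, and hence $[3]^*\V\cong h_*(\A^{\otimes9})$. The natural inclusion
\[
\A^{\otimes9}\oplus\tau^*\A^{\otimes9}\subset\Sym^9(\A\oplus\tau^*\A)
\]
is $\tau$-equivariant, so it descends to a map $h_*(\A^{\otimes9})\to\Sym^9\V$. Altogether we obtain
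\[
[3]^*\E\cong h_*(\A^{\otimes9})\oplus\M^{\otimes9}\longrightarrow\Sym^9\V\oplus\M^{\otimes9}\subset\Sym^9\E .
\]
On each fibre, in suitable bases, this map is given by the forms $t_0^9,t_1^9,t_2^9$. They have no common zero, so they define a surjective endomorphism of $\PP(\E)$ over $[3]$ with degree $9$ on the fibres.
\end{example}

\begin{thebibliography}{9}

\bibitem{Amerik}
E.~Amerik.
On endomorphisms of projective bundles.
\emph{Manuscripta Math.}, 111(1):17--28, 2003.

\bibitem{AK}
E.~Amerik and A.~Kuznetsova.
Endomorphisms of projective bundles over a certain class of varieties.
\emph{Bull. Korean Math. Soc.}, 54(5):1743--1755, 2017.

\bibitem{Atiyah}
M.~F. Atiyah.
Vector bundles over an elliptic curve.
\emph{Proc. London Math. Soc. (3)}, 7:414--452, 1957.

\bibitem{KS}
S.~Kawaguchi and J.~H. Silverman.
On the dynamical and arithmetic degrees of rational self-maps of algebraic varieties.
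\emph{J. Reine Angew. Math.}, 713:21--48, 2016.

\bibitem{Lazarsfeld}
R.~Lazarsfeld.
\emph{Positivity in Algebraic Geometry I}.
Springer-Verlag, Berlin, 2004.

\bibitem{LS}
J.~Lesieutre and M.~Satriano.
Canonical heights on hyper-K\"ahler varieties and the Kawaguchi--Silverman conjecture.
\emph{Int. Math. Res. Not. IMRN}, (10):7677--7714, 2021.

\bibitem{MSS}
Y.~Matsuzawa, K.~Sano, and T.~Shibata.
Arithmetic degrees and dynamical degrees of endomorphisms on surfaces.
\emph{Algebra Number Theory}, 12(7):1635--1657, 2018.

\bibitem{MWY}
S.~Meng, L.~Wang, and T.~Yang.
Dynamical Iitaka theory on Fano contractions.
arXiv:2506.16057, 2025.

\bibitem{NZ}
B.~Nasserden and S.~Zotine.
Dynamics of endomorphisms for projective bundles on elliptic curves.
arXiv:2310.03313, 2023.

\end{thebibliography}

\end{document}
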